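\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Csp}{CSP}
\newcommand{\mA}{\mathbb A}
\newcommand{\mB}{\mathbb B}
\newcommand{\mT}{\mathbb T}
\newcommand{\scrC}{\mathscr C}
\newcommand{\scrD}{\mathscr D}
\newcommand{\scrE}{\mathscr E}

\title[The Dichotomy for Reducts of Unary Structures]
{A Short Proof of the Dichotomy for First-Order Reducts of Unary Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constraint satisfaction problems for first-order reducts of unary structures
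include all CSPs over finite domains and all equality CSPs. Bodirsky and Mottet
showed that each of them is in P or NP-complete, and that the border is the one
predicted by the conjecture of Bodirsky and Pinsker. We give a short proof of
this theorem, including the description of the border. It uses the finite-domain
theory and two basic facts about $\omega$-categorical structures. It does not use
structural Ramsey theory, the classification of equality constraint languages,
the pseudo-Siggers theorem of Barto and Pinsker, or smooth approximations.
\end{abstract}

\maketitle

\section{Introduction}

A structure $\mA$ with a finite relational signature determines a
\emph{constraint satisfaction problem} $\Csp(\mA)$.

\smallskip
\noindent\textbf{Input.} A finite set of atomic formulas in the signature of $\mA$.\\
\textbf{Question.} Does some assignment of elements of $\mA$ to the variables make all of them true?
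\smallskip

For finite $\mA$, this problem is in P or NP-complete by the theorem of
Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. Bodirsky and Pinsker conjectured
that the same holds for reducts of finitely bounded homogeneous structures, and
proposed an algebraic criterion for tractability (see~\cite{BPP}).

A basic class in the scope of this conjecture consists of the
\emph{first-order reducts of unary structures}: the structures whose relations
are first-order definable in $(A;U_1,\dots,U_n)$ for some subsets $U_i$ of $A$.
All finite structures belong to this class. In general, a solution has to choose
which of the sets $U_i$ contain each variable, and also which variables are
equal. Constraints such as $z\in U_1\Rightarrow x=y$ tie the two choices together.
Bodirsky and Mottet confirmed the conjecture for this class; the terminology is
recalled in Section~\ref{sect:notation}.

\begin{thm}[{\cite[Theorems 1.1 and 6.1]{BM}}]\label{thm:main}
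Let $\mA$ be a first-order reduct of a unary structure, with finite signature,
and let $\mB$ be its model-complete core. If $\mB$ has a pseudo-Siggers
polymorphism, then $\Csp(\mA)$ is in P. Otherwise $\Csp(\mA)$ is NP-complete.
\end{thm}

The proof in~\cite{BM} obtains canonical polymorphisms from the extreme
amenability of an ordered expansion, and then removes the order. It also uses the
classification of equality constraint languages~\cite{BK}, several compactness
arguments, and the pseudo-Siggers theorem~\cite{BP}. Two general methods have
since grown out of that proof. Bodirsky and Bodor isolated the
\emph{unique interpolation property} for reducts of Ramsey
structures~\cite{BBuip}, with which Bodor extended the dichotomy to
$\omega$-categorical monadically stable structures~\cite{Bodor}. Mottet and
Pinsker developed \emph{smooth approximations}~\cite{MP}, which were combined with
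lemmas from~\cite{BM} to characterise bounded width for reducts of unary
structures~\cite{MNPW}.

We give a direct proof that needs none of these tools. The results it relies on
are Theorems~\ref{thm:finite} and~\ref{thm:omega} below, and the NP-hardness of
1-in-3-SAT. They include the Bulatov--Zhuk theorem, as they must, since
Theorem~\ref{thm:main} contains the finite-domain dichotomy.

The strategy is as follows. After finitely many elements of the core are fixed,
its domain splits into blocks, which we think of as colours, and the automorphisms
are the colour-preserving permutations (Section~\ref{sect:general}). We then treat
equalities and colours separately (Section~\ref{sect:tame}). Unless the CSP is
hard, two things are true:
\begin{enumerate}
\item once the colours of its entries are prescribed, a non-empty invariant
relation has a tuple that satisfies only the equalities that are forced;
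\item on every finite set, some polymorphism acts on the colours as a fixed cyclic
operation $\gamma$.
\end{enumerate}
By (1), there is a least kernel among the polymorphisms in (2). Being least, it
inherits every symmetry of $\gamma$. This produces in one step a polymorphism
that is canonical and acts cyclically on orbits of pairs, and such a
polymorphism reduces the CSP to a tractable one over a finite domain
(Section~\ref{sect:conditions}).

Several ideas are borrowed. The passage to a core with constants, the distinction
between colours and equalities, and the reduction to a CSP over orbits are
from~\cite{BM}. So is the \emph{mashup}, which combines two polymorphisms by
permuting the blocks independently. Our use of it is a finite, concrete instance
of the reduction of unique interpolation to binary operations in~\cite{BBuip}.
Statement (1) is a many-sorted form of a result of Bodirsky and K\'ara~\cite{BK},
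and the hardness reduction is the standard one for minor-preserving maps~\cite{BOP}.
The twin relation of Section~\ref{sect:general} is folklore; the groups that it
describes are studied in~\cite{BBgrowth}. What we add is the least-kernel
construction, and short direct proofs of (1) and (2).

\section{Notation and Background}\label{sect:notation}

All structures are relational and at most countable. This is no restriction,
because a structure with finite signature has the same CSP as its elementary
substructures. We put $[k]=\{1,\dots,k\}$, and apply maps to tuples entrywise.
The \emph{kernel} of a map $f$ is the equivalence relation $f(x)=f(y)$.

A \emph{clone} is a set of operations on a set that contains the projections and
is closed under composition. It is \emph{closed} if it contains every operation
that agrees on each finite set with one of its members. A relation is
\emph{invariant} under a clone if all operations of the clone preserve it.
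Relations defined from invariant ones by \emph{primitive positive} formulas (built
from atomic formulas by $\wedge$ and $\exists$) are invariant. The operations
that preserve all relations of a structure $\mB$ are its \emph{polymorphisms};
they form the closed clone $\Pol(\mB)$. For $F\subseteq B$, the \emph{stabiliser}
$\Pol(\mB)_F$ consists of the polymorphisms $f$ with $f(a,\dots,a)=a$ for all $a\in F$.

For a $k$-ary operation $f$, a tuple $\bar\alpha=(\alpha_1,\dots,\alpha_k)$ of
permutations, and $\pi\colon[k]\to\{0,1\}$, we define operations $f\bar\alpha$ and $f^\pi$ by
\[
(f\bar\alpha)(x_1,\dots,x_k)=f(\alpha_1x_1,\dots,\alpha_kx_k),\qquad
f^\pi(x_0,x_1)=f(x_{\pi(1)},\dots,x_{\pi(k)}).
\]
Consider the identities
\[
e_1f(x_1,\dots,x_k)=e_2f(x_2,\dots,x_k,x_1)\quad(k\geq2),\qquad
e_1f(x,y,x,z,y,z)=e_2f(y,x,z,x,z,y).
\]
A member $f$ of a clone is \emph{pseudo-cyclic}, respectively
\emph{pseudo-Siggers}, if it satisfies the first, respectively the second, for
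some unary $e_1,e_2$ in the clone. If $e_1=e_2=\mathrm{id}$, it is \emph{cyclic},
respectively \emph{Siggers}. A clone is \emph{idempotent} if all its members
satisfy $f(x,\dots,x)=x$.

\begin{thm}\label{thm:finite}
Let $\scrC$ be an idempotent clone on a finite set $C$.
\begin{enumerate}
\item \emph{(\cite{BartoKozik} with \cite[Proposition 4.14]{BJ})} If $\scrC$ has no
cyclic operation, then there are an invariant $S\subseteq C$ and a surjection
$\mu\colon S\to\{0,1\}$ such that every $k$-ary $\gamma\in\scrC$ has an index
$i\in[k]$ with $\mu(\gamma(\bar c))=\mu(c_i)$ for all $\bar c\in S^k$.
\item \emph{(\cite{Siggers})} If $\scrC$ has a cyclic operation, then it has a Siggers operation.
\item \emph{(\cite{Bulatov,Zhuk})} If $\scrC$ has a cyclic operation, then finitely
many invariant relations of $\scrC$ always form a structure whose CSP is in P.
\end{enumerate}
\end{thm}

A structure is \emph{$\omega$-categorical} if its automorphism group has finitely
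many orbits of $m$-tuples for every $m$. Reducts of $(A;U_1,\dots,U_n)$ have this
property. Such a structure is a \emph{model-complete core} if every endomorphism
agrees on each finite set with an automorphism.

\begin{thm}\label{thm:omega}
Let $\mA$ be $\omega$-categorical.
\begin{enumerate}
\item \emph{(\cite{Cores})} Up to isomorphism, there is a unique $\omega$-categorical
model-complete core $\mB$ with homomorphisms $\mA\to\mB\to\mA$. In particular,
$\mA$ and $\mB$ have the same CSP.
\item \emph{(\cite{BN})} Every non-empty invariant relation of $\Pol(\mA)$ has a
primitive positive definition in $\mA$.
\end{enumerate}
\end{thm}

\section{Conditions for Tractability and Hardness}\label{sect:conditions}

\subsection{Reduction to a Finite Domain}

A \emph{colouring} of a set $B$ is a surjection $\chi$ from $B$ onto a finite set
$C$ such that each \emph{block} $V_c=\chi^{-1}(c)$ is infinite or a singleton.
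We write $G$ for the group of colour-preserving permutations of $B$, and
\emph{orbit} means $G$-orbit. Two tuples are in the same orbit if and only if they
have the same colours and satisfy the same equalities between entries.

\begin{defi}
A closed clone on $B$ is \emph{tame} (for $\chi$) if its unary operations are
exactly the colour-preserving injections.
\end{defi}

Every orbit is invariant under a tame clone. Indeed,
$f(\alpha_1t,\dots,\alpha_kt)$ is the image of the tuple $t$ under the unary
operation $x\mapsto f(\alpha_1x,\dots,\alpha_kx)$.

Let $O$ be the finite set of orbits of pairs. An operation $g$ on $B$ is
\emph{canonical} if the orbit of $(g(\bar x),g(\bar y))$ depends only on the orbits
of the pairs $(x_i,y_i)$. It then induces an operation $\hat g$ on $O$. The
canonical members of a tame clone form a clone, the map $g\mapsto\hat g$ respects
projections and composition, and its image is an idempotent clone on $O$.

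\begin{prop}\label{prop:easy}
Let $\scrD\subseteq\Pol(\mB)$ be a tame clone that contains a canonical $g$ such
that $\hat g$ is cyclic. Then $\mB$ has a pseudo-cyclic and a pseudo-Siggers
polymorphism. If the signature of $\mB$ is finite, then $\Csp(\mB)$ is in P.
\end{prop}

\begin{proof}
Let $f_1,f_2$ be canonical with $\hat f_1=\hat f_2$. Their values have the same
colours and their kernels are equal, so $\varphi\colon f_2(\bar x)\mapsto f_1(\bar x)$
is a colour-preserving partial injection. Choose a colour-preserving injection
$e_1$ that misses infinitely many points of every infinite block. Then
$e_1\varphi$ extends to a colour-preserving injection $e_2$ of $B$, and
$e_1f_1=e_2f_2$. Applied to $g$ and its cyclic shift, this shows that $g$ is
pseudo-cyclic. By Theorem~\ref{thm:finite}(2), there is a canonical $s\in\scrD$
such that $\hat s$ is Siggers, and in the same way $s$ is pseudo-Siggers.

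For $t\in B^m$, let $\hat t\in O^{m\times m}$ list the orbits of the pairs
$(t_i,t_j)$; this matrix determines the orbit of $t$. Let $\mT$ be the structure
on $O$ with the relations $\hat R=\{\hat t: t\in R\}$, where $R$ is $B^3$ or a
relation of $\mB$. These are preserved by $\hat g$, so $\Csp(\mT)$ is in P by
Theorem~\ref{thm:finite}(3).

Given an instance of $\Csp(\mB)$, add the trivial constraint $B^3$ on all triples
of variables, repetitions allowed. Introduce a variable $z_{xy}$ for each pair of
variables, and replace each constraint $R(x_1,\dots,x_m)$ by
$\hat R((z_{x_ix_j})_{i,j})$. A solution of the original instance gives a solution
of the new one by taking orbits of pairs. Conversely, take a solution of the new
instance. Give $x$ the colour of the entries of $z_{xx}$, and relate $x$ to $y$ if
$z_{xy}$ consists of pairs with equal entries. The constraints on triples ensure
that this is an equivalence relation, that related variables have the same colour,
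and that variables with the same singleton colour are related. Hence some
assignment $a$ into $B$ has these colours and this kernel, and the orbit of
$(a(x),a(y))$ is $z_{xy}$. As the relations of $\mB$ are unions of orbits, $a$ is
a solution.
\end{proof}

\subsection{Dictator Tests}

Both of our hardness arguments will produce the following object.

\begin{defi}
A \emph{test} for a clone $\scrD$ on $B$ is a map $\tau$ from the binary operations
of $\scrD$ to $\{0,1\}$ with the following properties.
\begin{itemize}
\item[(T1)] For every $k$-ary $f\in\scrD$ there is an $i\in[k]$ such that
$\tau(f^\pi)=\pi(i)$ for all $\pi\colon[k]\to\{0,1\}$.
\item[(T2)] There is a finite $D\subseteq B$ such that $\tau(h')=\tau(h)$ whenever
$h'$ agrees on $D^2$ with $\beta h$, for a permutation $\beta$ with $\beta,\beta^{-1}\in\scrD$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:hard}
Let $\mB$ be an $\omega$-categorical model-complete core, and suppose that
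$\Pol(\mB)_F$ has a test for some finite $F\subseteq B$. Then $\mB$ has no
pseudo-cyclic and no pseudo-Siggers polymorphism. If the signature of $\mB$ is
finite, then $\Csp(\mB)$ is NP-hard.
\end{prop}

\begin{proof}
We first extend the test $\tau$ to $\Pol(\mB)$. We may assume that $F\subseteq D$.
For $f\in\Pol(\mB)$, the endomorphism $f(x,\dots,x)$ agrees on $F$ with an
automorphism, so $\alpha f\in\Pol(\mB)_F$ for some $\alpha\in\Aut(\mB)$. For binary
$h$, choose such an $\alpha$ and put $\tau(h):=\tau(\alpha h)$. Suppose that
$h'=\beta h$ on $D^2$ with $\beta\in\Aut(\mB)$, and that $\alpha'$ is chosen for $h'$.
Then $\alpha'h'=(\alpha'\beta\alpha^{-1})\alpha h$ on $D^2$, and evaluating at
$(a,a)$ for $a\in F$ shows that $\alpha'\beta\alpha^{-1}$ fixes $F$ pointwise. Thus
$\tau(\alpha'h')=\tau(\alpha h)$, so the extension is well defined and satisfies (T2).
It satisfies (T1) because $(\alpha f)^\pi=\alpha f^\pi$.

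Suppose that $f$ is pseudo-cyclic or pseudo-Siggers, and let $i$ be its index from
(T1). The two sides of the identity have different variables in position $i$.
Substituting $x_0$ for the left one and $x_1$ for all other variables gives
$e_1f^\pi=e_2f^\rho$ with $\pi(i)=0$ and $\rho(i)=1$. On finite sets, $e_1$ and
$e_2$ agree with automorphisms, so $\tau(f^\pi)=\tau(f^\rho)$ by (T2). This
contradicts (T1).

For hardness we reduce from positive 1-in-3-SAT~\cite{Schaefer}. The restrictions
to $D^3$ of the ternary polymorphisms form an invariant relation $P$ of arity
$|D|^3$, which has a primitive positive definition by Theorem~\ref{thm:omega}(2).
For each Boolean variable $v$, introduce variables for the values of a map
$h_v\colon D^2\to B$. For each clause $K=(v_1,v_2,v_3)$, introduce variables for the
values of a map $f_K\colon D^3\to B$, and require that $f_K\in P$ and that
\[
h_{v_1}(x,y)=f_K(y,x,x),\quad h_{v_2}(x,y)=f_K(x,y,x),\quad h_{v_3}(x,y)=f_K(x,x,y)
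\qquad(x,y\in D).
\]
This is an instance of $\Csp(\mB)$ of linear size. If $s$ is a 1-in-3 assignment,
we obtain a solution by taking $h_v(x_0,x_1)=x_{s(v)}$ and letting $f_K$ be the
projection to the true position of $K$. Conversely, in any solution, the map $h_v$
extends to a polymorphism whenever $v$ occurs in a clause. By (T2), the value of
$\tau$ on the extension depends only on $h_v$. By (T1), assigning this value to $v$
makes exactly one position of each clause true.
\end{proof}

\section{Tame Clones}\label{sect:tame}

Throughout this section, $\scrD$ is a tame clone on $B$ for a colouring
$\chi\colon B\to C$, and invariance refers to $\scrD$. We show that one of the two
conditions of Section~\ref{sect:conditions} always applies.

\begin{thm}\label{thm:tame}
The clone $\scrD$ has a test, or it contains a canonical operation $g$ such that
$\hat g$ is cyclic.
\end{thm}

The proof is in Section~\ref{sect:lift}. It combines
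Propositions~\ref{prop:free} and~\ref{prop:colours}, which are independent of each other.

\subsection{Equalities}

A relation $R$ is \emph{sorted} if it is non-empty, invariant, and contained in a
product of blocks. A tuple $t\in R$ is \emph{free in $R$} if every equality
$t_i=t_j$ between its entries holds in all tuples of $R$.

\begin{prop}\label{prop:free}
If $\scrD$ has no test, then every sorted relation has a free tuple.
\end{prop}

\begin{proof}
Suppose that $R$ is sorted and has no free tuple; we construct a test. There are
finitely many invariant relations of each arity, so we can take $R$ minimal under
inclusion. Some equality $x_i=x_j$ holds in some but not all tuples of $R$. These
two positions have the same colour $c$, and the pairs of distinct elements of $V_c$
form an orbit. Hence $R'=\{x\in R: x_i\neq x_j\}$ is sorted, and by minimality it
has a free tuple. That tuple is not free in $R$, so some equality $x_l=x_m$, between
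positions of a colour $d$, holds throughout $R'$ but not throughout $R$. Therefore
all tuples $(x,y,u,v)$ of the invariant relation
$Q=\{(x_i,x_j,x_l,x_m):x\in R\}\subseteq V_c^2\times V_d^2$ satisfy
\begin{equation}\label{eq:or}
x=y\ \vee\ u=v,
\end{equation}
and $Q$ contains tuples $(p,q,r,r)$ and $(p',p',r',s')$ with $p\neq q$ and $r'\neq s'$.
In particular $V_c$ and $V_d$ are infinite; they may coincide. By exchanging the
first two or the last two coordinates of $Q$, we arrange that $q\neq r$ and $s'\neq p'$.

\medskip\noindent\underline{Claim 1:} some invariant relation $Q_2$ satisfies
\eqref{eq:or} and contains every tuple of $V_c^2\times V_d^2$ that satisfies
\eqref{eq:or} and $\{x,y\}\cap\{u,v\}=\emptyset$.

\smallskip\noindent Define
\begin{align*}
Q_1(x,y,u,v)&\ :\Leftrightarrow\ \exists w\,\big(Q(w,x,u,v)\wedge Q(w,y,u,v)\big),\\
Q_2(x,y,u,v)&\ :\Leftrightarrow\ \exists w\,\big(Q_1(x,y,w,u)\wedge Q_1(x,y,w,v)\big).
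\end{align*}
Both relations inherit~\eqref{eq:or}. Let $x,y\in V_c$ and $u,v\in V_d$ with
$\{x,y\}\cap\{u,v\}=\emptyset$. Take $w=u$ if $p=r$, and $w\in V_c\setminus\{x,y,u\}$
otherwise. Then $(w,x,u,u)$ and $(w,y,u,u)$ are in the orbit of $(p,q,r,r)$. So
$(x,y,u,u)$ is in $Q_1$, and hence in $Q_2$. Next, $Q_1$ contains $(p',p',r',s')$.
Take $w=x$ if $r'=p'$, and $w\in V_d\setminus\{x,u,v\}$ otherwise. Then $(x,x,w,u)$ and
$(x,x,w,v)$ are in the orbit of $(p',p',r',s')$, so $(x,x,u,v)\in Q_2$.
\hfill$\lozenge$

\medskip\noindent\underline{Claim 2:} on $V_c$, every $f\in\scrD$ depends on only one argument.

\smallskip\noindent Let $f$ be $k$-ary. An \emph{$i$-edge in $X$} is a pair of tuples
in $X^k$ that differ only in position $i$ and have different values under $f$.
Every set $X$ with two elements $a\neq b$ contains an edge: we have
$f(a,\dots,a)\neq f(b,\dots,b)$, and can change the entries one at a time.
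Let $(\bar x,\bar y)$ be an $i$-edge in $V_c$ and $(\bar u,\bar v)$ a $j$-edge in $V_d$,
and suppose that no element occurs in both. If $i\neq j$, then
$(x_l,y_l,u_l,v_l)\in Q_2$ for every $l$ by Claim~1, and applying $f$ gives a tuple
of $Q_2$ that violates~\eqref{eq:or}. So $i=j$. Since $V_d$ is infinite, for any two
edges in $V_c$ there is an edge in $V_d$ that shares no element with either. Hence
all edges in $V_c$ have the same index.
\hfill$\lozenge$

\medskip
Thus for each $f\in\scrD$ there is an $i$ with $f(\bar x)=e(x_i)$ on $V_c^k$, where
$e(x)=f(x,\dots,x)$ is injective. Put $\tau(h)=0$ if $h(p,p)=h(p,q)$, and $\tau(h)=1$
otherwise. Then $\tau(f^\pi)=\pi(i)$, and (T2) holds with $D=\{p,q\}$.
\end{proof}

\subsection{Colours}

A $k$-ary operation $f$ on $B$ \emph{realises} $\gamma\colon C^k\to C$ \emph{on}
$X\subseteq B$ if $\chi(f(\bar x))=\gamma(\chi(\bar x))$ for all $\bar x\in X^k$.
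Let $\scrC$ consist of the operations on $C$ that are realised on every finite set
by some member of $\scrD$. This is a clone: to realise $\gamma(\delta_1,\dots,\delta_k)$
on $X$, realise the $\delta_i$ on $X$, and then $\gamma$ on the union of the images.
It is idempotent because the blocks are invariant.

Enumerate each block $V_c$ as $b(c,1),b(c,2),\dots$, without repetitions if $V_c$ is
infinite, and put $B_n=\{b(c,j):c\in C,\ j\leq n\}$.

\begin{lem}\label{lem:box}
For all $k$ and $n$ there is an $N$ with the following property. For every $k$-ary
$f\in\scrD$ there is an $\bar\alpha\in G^k$, with $\alpha_i(B_n)\subseteq B_N$ for all $i$,
such that $f\bar\alpha$ realises a member of $\scrC$ on $B_n$.
\end{lem}

\begin{proof}
There are only finitely many $k$-ary operations on $C$, say $r$. After increasing $n$,
we may therefore assume that each of them that is realised on $B_n$ by a member of
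$\scrD$ belongs to $\scrC$.

If $N$ is large, every map $[N]^k\to[r]$ is constant on a product
$J_1\times\dots\times J_k$ of $n$-element sets. This is the pigeonhole principle,
iterated: if $N'$ works for $k-1$ and $N$ is large enough, then $n$ values of the last
argument induce the same map $[N']^{k-1}\to[r]$. Apply this to the map that sends
$(j_1,\dots,j_k)$ to the operation
\[
(c_1,\dots,c_k)\mapsto\chi\big(f(b(c_1,j_1),\dots,b(c_k,j_k))\big).
\]
Let $\gamma$ be the constant value, and choose $\alpha_i\in G$ that maps $B_n$ onto
$\{b(c,j):c\in C,\ j\in J_i\}$. Then $f\bar\alpha$ realises $\gamma$ on $B_n$.
\end{proof}

\begin{prop}\label{prop:colours}
If $\scrD$ has no test, then $\scrC$ contains a cyclic operation.
\end{prop}

\begin{proof}
Suppose that $\scrC$ has no cyclic operation; we construct a test. Take $S$ and $\mu$
from Theorem~\ref{thm:finite}(1), and $a_0,a_1\in S$ with $\mu(a_0)=0$ and $\mu(a_1)=1$.
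A binary $\gamma\in\scrC$ acts as a projection modulo $\mu$, so we can put
\begin{equation}\label{eq:side}
|\gamma|:=\mu(\gamma(a_0,a_1))=1-\mu(\gamma(a_1,a_0)).
\end{equation}
Let $N$ be given by Lemma~\ref{lem:box} for $k=2$ and $n=1$.

\medskip\noindent\underline{Claim:} let $f\in\scrD$ be $k$-ary, let
$\pi\colon[k]\to\{0,1\}$, and let $\bar\alpha,\bar\beta\in G^k$. If $(f\bar\alpha)^\pi$
and $(f\bar\beta)^\pi$ realise $\gamma\in\scrC$ and $\delta\in\scrC$ on $B_N$, then
$|\gamma|=|\delta|$.

\smallskip\noindent Let $\epsilon_i\in G$ agree with $\alpha_i$ on the block of colour
$a_{\pi(i)}$, and with $\beta_i$ on all other blocks. The mashup $h=(f\bar\epsilon)^\pi$
agrees with $(f\bar\alpha)^\pi$ on $V_{a_0}\times V_{a_1}$, and with $(f\bar\beta)^\pi$ on
$V_{a_1}\times V_{a_0}$. By the choice of $N$, some $h\bar\rho$ with
$\rho_1(B_1),\rho_2(B_1)\subseteq B_N$ realises an operation $\eta\in\scrC$ on $B_1$. Then
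$\eta(a_0,a_1)=\gamma(a_0,a_1)$ and $\eta(a_1,a_0)=\delta(a_1,a_0)$, so
$|\gamma|=|\eta|=|\delta|$ by~\eqref{eq:side}.
\hfill$\lozenge$

\medskip
Let $M$ be given by Lemma~\ref{lem:box} for $k=2$ and $n=N$. For binary $h\in\scrD$,
choose $\beta_0,\beta_1\in G$ such that $h(\beta_0x_0,\beta_1x_1)$ realises some
$\delta\in\scrC$ on $B_N$, and put $\tau(h)=|\delta|$. By the Claim with $k=2$, this does
not depend on the choice. Since $\beta_0$ and $\beta_1$ can be chosen to map $B_N$ into
$B_M$, the value $\tau(h)$ is determined by the colours that $h$ takes on $B_M^2$. This
proves (T2).

For (T1), let $f\in\scrD$ be $k$-ary. By Lemma~\ref{lem:box}, some $f\bar\alpha$ realises
an operation $\gamma\in\scrC$ on $B_N$. Let $i$ be the index of $\gamma$ from
Theorem~\ref{thm:finite}(1). Given $\pi$, choose $\beta_0,\beta_1,\delta$ for $h=f^\pi$ as
above, and put $\bar\beta=(\beta_{\pi(1)},\dots,\beta_{\pi(k)})$. On $B_N$, the operation
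$(f\bar\beta)^\pi$ realises $\delta$, and $(f\bar\alpha)^\pi$ realises $\gamma^\pi$. The Claim gives
\[
\tau(f^\pi)=|\delta|=|\gamma^\pi|=\mu\big(\gamma(a_{\pi(1)},\dots,a_{\pi(k)})\big)=\pi(i).\qedhere
\]
\end{proof}

\subsection{The Least Kernel}\label{sect:lift}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Suppose that $\scrD$ has no test. By Proposition~\ref{prop:colours}, there is a cyclic
$\gamma\in\scrC$, say of arity $k$. For a finite non-empty $X\subseteq B$, let $R_X$ be the
set of restrictions to $X^k$ of the members of $\scrD$ that realise $\gamma$ on $X$. Viewed
as a relation of arity $|X|^k$, it is non-empty and contained in a product of blocks. It is
invariant because the blocks are. So $R_X$ has a free tuple by Proposition~\ref{prop:free}.

For $\bar x,\bar y\in B^k$, write $\bar x\sim\bar y$ if there is a finite $X$ with
$\bar x,\bar y\in X^k$ such that $f(\bar x)=f(\bar y)$ for all $f\in R_X$. Every finite
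superset of such a witness $X$ is again a witness, so $\sim$ is an equivalence relation.
The colour $\gamma(\chi(\bar x))$ is constant on each class, and a singleton colour is taken
on at most one class. As there are only countably many classes, there is an operation
$g\colon B^k\to B$ that realises $\gamma$ on $B$ and has kernel $\sim$.

We check that $g\in\scrD$. Let $Y\subseteq B$ be finite, and let $X\supseteq Y$ witness all
equivalences between tuples of $Y^k$. Take $f\in\scrD$ whose restriction to $X^k$ is free
in $R_X$. On $Y^k$, the operations $f$ and $g$ have the same kernel and take the same
colours, so $g$ agrees there with $\alpha f$ for some $\alpha\in G$. Since $\scrD$ is closed,
it contains $g$.

It remains to see that $\sim$ has the symmetries of $\gamma$. Let $X$ witness
$\bar x\sim\bar y$, and let $\bar\alpha\in G^k$. If $f$ realises $\gamma$ on
$\bigcup_i\alpha_i(X)$, then $f\bar\alpha$ realises $\gamma$ on $X$. Hence
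$(\alpha_1x_1,\dots,\alpha_kx_k)\sim(\alpha_1y_1,\dots,\alpha_ky_k)$. Likewise, if $f$ realises
$\gamma$ on $X$, then so does its cyclic shift, because $\gamma$ is cyclic. Hence the cyclic
shifts of $\bar x$ and $\bar y$ are equivalent. These transformations generate a group, so
they also preserve inequivalence. Now the orbit of $(g(\bar x),g(\bar y))$ is determined by
$\gamma(\chi(\bar x))$, by $\gamma(\chi(\bar y))$, and by whether $\bar x\sim\bar y$. It is
therefore unchanged when each pair $(x_i,y_i)$ is moved within its orbit, and when the pairs
are shifted cyclically. That is, $g$ is canonical and $\hat g$ is cyclic.
\end{proof}

\section{Reducts of Unary Structures}\label{sect:general}

We now reduce the general case to the tame one.

\begin{lem}\label{lem:twins}
Let $\mB$ be the model-complete core of a first-order reduct $\mA$ of $(A;U_1,\dots,U_n)$.
Then there are a finite $F\subseteq B$ and a colouring of $B$ for which $\Pol(\mB)_F$ is tame.
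\end{lem}

\begin{proof}
The composite $\mB\to\mA\to\mB$ is an embedding, so its first factor is one as well, and we
may regard $\mB$ as an induced substructure of $\mA$. Call $x,y\in B$ \emph{twins} if $x=y$
or the transposition $(x\,y)$ is an automorphism of $\mB$. This is an equivalence relation,
since $(x\,z)=(x\,y)(y\,z)(x\,y)$ for distinct $x,y,z$. Automorphisms permute its classes,
since $\alpha(x\,y)\alpha^{-1}=(\alpha x\ \alpha y)$. Elements of $B$ that lie in the same sets
$U_i$ are twins, because their transposition is an automorphism of $\mA$ that preserves $B$.
So there are finitely many classes.

Let $F$ consist of all elements of the finite classes and one element of each infinite class.
As blocks, take the singletons of $F$ and the infinite classes with $F$ removed. An
automorphism that fixes $F$ pointwise preserves every class, and thus every block. A unary
member of $\Pol(\mB)_F$ agrees with such an automorphism on each finite superset of $F$, so it
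is a colour-preserving injection. Conversely, a colour-preserving injection fixes $F$, and
agrees on each finite set with a product of transpositions of twins. It therefore belongs to
the closed clone $\Pol(\mB)_F$.
\end{proof}

\begin{thmmain}
Let $\mA$ be a first-order reduct of a unary structure, with finite signature,
and let $\mB$ be its model-complete core. If $\mB$ has a pseudo-Siggers
polymorphism, then $\Csp(\mA)$ is in P. Otherwise $\Csp(\mA)$ is NP-complete.
\end{thmmain}

\begin{proof}
Only finitely many unary relations occur in the definitions of the relations of $\mA$, so
Lemma~\ref{lem:twins} gives a tame clone $\scrD=\Pol(\mB)_F$. The problem
$\Csp(\mA)=\Csp(\mB)$ is in NP, since it suffices to guess the colours of the variables and
the equalities between them. If $\scrD$ has a test, then by Proposition~\ref{prop:hard} the
problem is NP-hard and $\mB$ has no pseudo-Siggers polymorphism. If $\scrD$ has no test, then
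by Theorem~\ref{thm:tame} and Proposition~\ref{prop:easy} the problem is in P and $\mB$ has a
pseudo-Siggers polymorphism.
\end{proof}

The criterion in Theorem~\ref{thm:main} can be translated into the language of clone
homomorphisms by the theorem of Barto and Pinsker~\cite{BP}, which we use only here. It says
that an $\omega$-categorical model-complete core $\mB$ has no pseudo-Siggers polymorphism if and
only if some stabiliser $\Pol(\mB)_F$, with $F$ finite, has a continuous clone homomorphism to
the clone of projections on $\{0,1\}$. With it we also recover the algebraic dichotomy of
Bodirsky and Mottet.

\begin{cor}[{\cite[Theorem 1.2]{BM}}]
Let $U_1,\dots,U_n$ partition a countable set $B$, and let $\scrE$ be a closed clone on $B$
whose unary operations are the injections that preserve each $U_i$. Then $\scrE$ contains a
pseudo-cyclic operation if and only if no stabiliser of finitely many elements in $\scrE$ has a
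continuous clone homomorphism to the projections.
\end{cor}

\begin{proof}
Let $\mB$ be the structure formed by all invariant relations of $\scrE$. Then
$\Pol(\mB)=\scrE$, and $\mB$ is a model-complete core and a first-order reduct of
$(B;U_1,\dots,U_n)$. By Lemma~\ref{lem:twins}, Theorem~\ref{thm:tame}, and
Propositions~\ref{prop:easy} and~\ref{prop:hard}, the clone $\scrE$ contains a pseudo-cyclic
operation if and only if it contains a pseudo-Siggers operation. Now apply~\cite{BP}.
\end{proof}

\section{Future Work}

The mashup in Proposition~\ref{prop:colours} rests on the fact that different blocks can be
permuted independently. The construction in Section~\ref{sect:lift} rests on the fact that the
free tuples of a sorted relation form a single orbit. It would be interesting to know whether
an iterated form of these two arguments gives an equally short proof of Bodor's dichotomy for
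monadically stable structures~\cite{Bodor}. Blocks that carry a linear order, as in the recent
work of Bodirsky and Grzywaczyk~\cite{BG}, need a further idea, since there the tuples with
fewest equalities can lie in several orbits.

\begin{thebibliography}{99}

\bibitem{BartoKozik}
L.~Barto and M.~Kozik.
Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem.
\emph{Logical Methods in Computer Science}, 8(1:07), 2012.

\bibitem{BOP}
L.~Barto, J.~Opr\v{s}al, and M.~Pinsker.
The wonderland of reflections.
\emph{Israel Journal of Mathematics}, 223(1):363--398, 2018.

\bibitem{BP}
L.~Barto and M.~Pinsker.
Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems).
\emph{SIAM Journal on Computing}, 49(2):365--393, 2020.

\bibitem{Cores}
M.~Bodirsky.
Cores of countably categorical structures.
\emph{Logical Methods in Computer Science}, 3(1), 2007.

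\bibitem{BBgrowth}
M.~Bodirsky and B.~Bodor.
Permutation groups with small orbit growth.
\emph{Journal of Group Theory}, 24(4), 2021.

\bibitem{BBuip}
M.~Bodirsky and B.~Bodor.
A complexity dichotomy in spatial reasoning via Ramsey theory.
\emph{ACM Transactions on Computation Theory}, 16(2), 2024. arXiv:2008.10261.

\bibitem{BG}
M.~Bodirsky and P.~A. Grzywaczyk.
Finite-on-top-of-temporal CSPs in fixed-point logic.
Preprint arXiv:2610.18287, 2026.

\bibitem{BK}
M.~Bodirsky and J.~K\'ara.
The complexity of equality constraint languages.
\emph{Theory of Computing Systems}, 43(2):136--158, 2008.

\bibitem{BM}
M.~Bodirsky and A.~Mottet.
A dichotomy for first-order reducts of unary structures.
\emph{Logical Methods in Computer Science}, 14(2:13), 2018. arXiv:1601.04520.

\bibitem{BN}
M.~Bodirsky and J.~Ne\v{s}et\v{r}il.
Constraint satisfaction with countable homogeneous templates.
\emph{Journal of Logic and Computation}, 16(3):359--373, 2006.

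\bibitem{BPP}
M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz.
Projective clone homomorphisms.
\emph{Journal of Symbolic Logic}, 86(1):148--161, 2021.

\bibitem{Bodor}
B.~Bodor.
\emph{CSP dichotomy for $\omega$-categorical monadically stable structures}.
PhD thesis, Technische Universit\"at Dresden, 2022.

\bibitem{Bulatov}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proceedings of FOCS}, pages 319--330, 2017.

\bibitem{BJ}
A.~A. Bulatov and P.~Jeavons.
Algebraic structures in combinatorial problems.
Technical report MATH-AL-4-2001, Technische Universit\"at Dresden, 2001.

\bibitem{MNPW}
A.~Mottet, T.~Nagy, M.~Pinsker, and M.~Wrona.
Collapsing the bounded width hierarchy for infinite-domain CSPs: when symmetries are enough.
\emph{SIAM Journal on Computing}, 53(6), 2024. arXiv:2102.07531.

\bibitem{MP}
A.~Mottet and M.~Pinsker.
Smooth approximations and CSPs over finitely bounded homogeneous structures.
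In \emph{Proceedings of LICS}, 2022. arXiv:2011.03978.

\bibitem{Schaefer}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proceedings of STOC}, pages 216--226, 1978.

\bibitem{Siggers}
M.~H. Siggers.
A strong Mal'cev condition for locally finite varieties omitting the unary type.
\emph{Algebra Universalis}, 64(1):15--20, 2010.

\bibitem{Zhuk}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{Journal of the ACM}, 67(5), article 30, 2020.

\end{thebibliography}

\end{document}
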